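\documentclass[11pt,a4paper]{article}
\usepackage[DIV=11]{typearea}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{problem}{Problem}

\title{A short existence proof for electromagnetic scattering from
locally perturbed periodic layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Konschin proved that the time-harmonic Maxwell equations with a non-periodic
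source are uniquely solvable in a locally perturbed periodic layer, provided
that the coefficients are Lipschitz continuous and the periodic medium absorbs
on some ball. We give a short, self-contained proof of this theorem. The
energy identity controls the field on the absorbing balls. An elementary
three-ball inequality, summed over these balls, then controls it in the whole
layer, and the solution is obtained as a limit of solutions of coercive
problems. Neither the Bloch-Floquet transform nor Fredholm theory is needed,
and the singularity of the Calderon operator causes no extra work. The proof
also applies to non-periodic layers in which the absorbing balls are spread
evenly.
\end{abstract}

\section{Introduction}

A periodic layer with a defect is a basic model for an imperfect optical
grating. Without the defect, and for quasi-periodic data, Maxwell's equations
can be posed on a single cell and treated by Fredholm theory, see
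\cite{Dob94,BD00} and, for media that carry guided modes, \cite{HKZ26}. A
defect or a non-periodic source leads to a problem on an unbounded strip, where
compact embeddings fail. For rough surfaces and layers, their place has been
taken by a priori estimates derived from Rellich identities \cite{CM05,HL11},
which require structural conditions on the geometry or the coefficients.

Konschin \cite{Kon19}, building on the acoustic case \cite{KL19}, showed that
no such conditions are needed for a locally perturbed periodic layer with
Lipschitz coefficients, as long as the periodic medium absorbs on a ball. His
proof passes to quasi-periodic problems by the Bloch-Floquet transform and
solves these with two Helmholtz decompositions, an $H^2$-regularity result,
Fredholm theory and a unique continuation theorem from \cite{Oka02}. The
solutions are then bounded near the singularities of the Calderon operator by
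the Sherman-Morrison-Woodbury formula, and a second Fredholm argument accounts
for the defect. We are not aware of another proof.

In this article we prove the same theorem, together with a stability bound, by
one a priori estimate. Periodicity matters only because it places an absorbing
ball within a fixed distance of every point of the layer, and a local defect
does not destroy this property. We add a small absorption everywhere, so that
the problem becomes coercive. The energy identity bounds the field on the
original absorbing balls. A three-ball inequality bounds the field in the layer
by its values on these balls and a small multiple of its norm in a thicker
layer. The last term can be absorbed, because the $L^2$-norm of an outgoing
wave on a horizontal plane does not grow with the height. Finally, we remove
the added absorption. From outside we use only the Lax-Milgram lemma,
Plancherel's theorem, weak compactness in Hilbert spaces, and the trace and
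Green formulas for $H(\curl)$. In particular, the unique continuation we need
is proved below. The further results of \cite{Kon19}, on the regularity of the
Bloch-Floquet transformed solution in the quasi-periodicity, are not treated.

The ingredients have the following origins. The variational formulation is that
of \cite{HL11,Kon19}, and the combination of an a priori estimate with limiting
absorption is used for rough layers in \cite{HL11}. The monotonicity of the
norm of an outgoing wave is familiar from \cite{CM05}. Damping on a network of
balls was treated with Carleman estimates by Burq and Joly \cite{BJ16}, and
local unique continuation estimates are summed over equidistributed balls in
\cite{RV13}. Our Carleman estimate is proved by the standard argument for Dirac
operators, see \cite{BMW02}. Carleman and three-ball inequalities for Maxwell's
equations are known in more general settings \cite{EY06,NW12}. What we add is
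the observation that these tools settle the layer problem directly.

Sections~\ref{sec:scat} and~\ref{sec:var} recall the scattering problem and its
variational form. Section~\ref{sec:small} contains the three-ball inequality.
In Section~\ref{sec:abs} we estimate the solutions of the absorbing problems,
and in Section~\ref{sec:main} we prove the theorem.

\section{The scattering problem}\label{sec:scat}

For $t\ge0$ we write
\[
 \Omega^t:=\R^2\times(0,t),\qquad \Gamma^t:=\R^2\times\{t\},\qquad
 S^t:=\R^2\times(-t,t),
\]
and $\R^3_+:=\R^2\times(0,\infty)$. We denote the norm of $L^2(O)$ by
$\|\cdot\|_O$, and omit $O$ if $O=\R^3$. For a vector field $u$ we set
$u_T:=(u_1,u_2)$, and $\hat u(\xi,x_3)$ is the unitary Fourier transform of $u$
in $(x_1,x_2)$. Dot products involve no complex conjugation.

Fix a wave number $k>0$ and heights $0<h<R$. The relative permittivity
$\epsilon$, which includes the defect, and the relative permeability $\mu$ are
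complex scalar functions equal to $1$ for $x_3>h$. The source
$f\in L^2(\R^3_+)^3$ vanishes for $x_3>h$. The electric field above a perfectly
conducting plane satisfies
\begin{equation}\label{eq:maxwell}
 \curl(\mu^{-1}\curl E)-k^2\epsilon E=f\quad\text{in }\R^3_+,
 \qquad E_T=0\quad\text{on }\Gamma^0,
\end{equation}
and the radiation condition
\begin{equation}\label{eq:rad}
 \hat E(\xi,x_3)=e^{\ii\beta(\xi)(x_3-R)}\hat E(\xi,R)\quad\text{for }x_3\ge R,
 \qquad \beta(\xi):=\sqrt{k^2-|\xi|^2},
\end{equation}
where $\Re\beta\ge0$ and $\Im\beta\ge0$.

\section{The variational problem}\label{sec:var}

Let $X$ be the space of all $u\in H(\curl;\Omega^R)$ with $u_T=0$ on $\Gamma^0$
for which
\[
 \|u\|_X^2:=\|u\|_{H(\curl;\Omega^R)}^2
 +\int_{\R^2}\Big((1+|\xi|^2)^{1/2}|\hat u_T|^2
 +\frac{|\xi\cdot\hat u_T|^2}{|\beta|}\Big)\dd\xi
\]
is finite. In integrals over $\xi$, as here, $u_T$ stands for the tangential
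trace on $\Gamma^R$. On $X$ we have the bounded sesquilinear form
\[
 a(u,v):=\int_{\Omega^R}\big(\mu^{-1}\curl u\cdot\curl\overline v
 -k^2\epsilon\,u\cdot\overline v\big)\dd x
 -\ii\int_{\R^2}\Big(\frac{\xi\,(\xi\cdot\hat u_T)}{\beta}+\beta\,\hat u_T\Big)
 \cdot\overline{\hat v_T}\dd\xi .
\]
The last term is the Calderon operator, called $N-T$ in \cite{Kon19}, written
in Fourier variables. Thus the following is Problem~1 of that paper.

\begin{problem}\label{prob}
Find $E\in X$ such that $a(E,v)=\int_{\Omega^R}f\cdot\overline v\dd x$ for all
$v\in X$.
\end{problem}

\begin{assumption}\label{ass}
The coefficients $\epsilon,\mu\in W^{1,\infty}(\R^3_+)$ satisfy
\[
 \sigma:=\Im\epsilon\ge0,\qquad \Im\mu\ge0,\qquad
 |\epsilon|\ge c_0,\qquad|\mu|\ge c_0
\]
for some $c_0>0$. Moreover, there are $p,\rho,\sigma_0>0$ such that each column
$p\,(j+(0,1)^2)\times(0,h)$, $j\in\Z^2$, contains a ball $B(z_j,\rho)$ on which
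$\sigma\ge\sigma_0$.
\end{assumption}

\begin{remark}\label{rem:periodic}\normalfont
This covers the setting of \cite{Kon19}. There $\epsilon=\epsilon_r+q$, where
$\epsilon_r$ is bi-periodic, $q$ has bounded support, and $\Im\epsilon_r>0$ on
some ball. By continuity, $\Im\epsilon_r\ge\sigma_0>0$ on a smaller ball and on
all its lattice translates. Only finitely many translates meet $\supp q$. For
large $p$, every column therefore contains a translate that misses $\supp q$.
The medium and the source in \cite{Kon19} are trivial above some height
$h<R_0\le R$, and the lower bounds on $|\epsilon|$ and $|\mu|$ follow from the
positive lower bounds on the real parts in Section~2 and Assumption~1 there.
The bound for the permittivity has to be read as including the defect: if
$\epsilon=0$ on a ball, every smooth gradient supported in that ball solves the
homogeneous problem.
\end{remark}

From now on Assumption~\ref{ass} is in force. The constants $C$ and $M$ in
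Sections~\ref{sec:abs} and~\ref{sec:main} depend only on
$k,h,R,c_0,p,\rho,\sigma_0$ and the $W^{1,\infty}$-norms of $\epsilon$
and~$\mu$.

\section{Propagation of smallness from the absorbing balls}\label{sec:small}

For a vector field $w$ we set $Dw:=(\curl w,\divv w)$, and we apply $D$ to a
pair of vector fields componentwise. Let $r:=|x|$ and $B_L:=B(0,L)$.

\begin{lemma}\label{lem:carleman}
Let $w\in L^2(\R^3)^3$ have compact support in $\R^3\setminus\{0\}$, and let
$Dw\in L^2$. Then for all $\tau>0$
\[
 \tau\int e^{2\tau/r}r^{-4}|w|^2\dd x\le\int e^{2\tau/r}r^{-1}|Dw|^2\dd x .
\]
\end{lemma}

\begin{proof}
By mollification we may take $w$ smooth. Write $x=e^t\omega$ with
$\omega\in\mathbb S^2$, so that $\partial_t=x\cdot\nabla$ and
$\mathrm dt\dd\omega=r^{-3}\dd x$. Since
$(x\times\curl w)_i=\sum_j x_j\partial_iw_j-\partial_tw_i$, we have
\[
 x\divv w-x\times\curl w=(\partial_t+A)w,\qquad
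 (Aw)_i:=\sum_{j=1}^3(x_i\partial_j-x_j\partial_i)w_j .
\]
The two vectors on the left are orthogonal, hence
$|(\partial_t+A)w|\le r|Dw|$. The rotation fields $x_i\partial_j-x_j\partial_i$
act only on $\omega$, are skew-symmetric in $L^2(\mathbb S^2)$, and change sign
when $i$ and $j$ are exchanged. Therefore $A$ is symmetric in
$L^2(\mathbb S^2)^3$ and independent of $t$. For $v:=e^{\tau/r}w$ we get
\[
 e^{\tau/r}(\partial_t+A)w=\partial_tv+(A+\tau e^{-t})v .
\]
Using $|y+z|^2\ge2\Re(y\cdot\overline z)$ and integrating by parts in $t$, we
obtain
\begin{align*}
 \int e^{2\tau/r}r^{-1}|Dw|^2\dd x
 &\ge2\Re\iint\partial_tv\cdot\overline{(A+\tau e^{-t})v}\dd\omega\dd t\\
 &=\int\Big(\partial_t(v,Av)_{L^2(\mathbb S^2)}
   +\tau e^{-t}\partial_t\|v\|^2_{\mathbb S^2}\Big)\dd t
 =\tau\int r^{-4}|v|^2\dd x .\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:three}
Let $0<\rho\le L$, $M\ge0$ and $\theta>0$. There is a constant $C_\theta$,
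depending only on $\rho,L,M,\theta$, with the following property. If
$W\in L^2(B_{3L})^6$, $F\in L^2(B_{3L})$, $DW\in L^2$ and
\begin{equation}\label{eq:diffineq}
 |DW|\le M|W|+F
\end{equation}
almost everywhere in $B_{3L}$, then
\[
 \|W\|_{B_L}^2\le\theta\|W\|_{B_{3L}}^2
 +C_\theta\big(\|W\|_{B_\rho}^2+\|F\|_{B_{3L}}^2\big).
\]
\end{lemma}

\begin{proof}
Fix $\chi\in C_0^\infty(B_{3L}\setminus\{0\})$ with $0\le\chi\le1$ and $\chi=1$
for $\rho\le r\le2L$. Then
\[
 |D(\chi W)|^2\le3\big(M^2\chi^2|W|^2+\chi^2F^2+|\nabla\chi|^2|W|^2\big).
\]
We apply Lemma~\ref{lem:carleman} to both fields in $\chi W$. For
$\tau\ge3+3M^2(3L)^3$ the term containing $M$ is absorbed by the left-hand
side, which leaves
\[
 \int e^{2\tau/r}r^{-4}\chi^2|W|^2\dd x
 \le\int e^{2\tau/r}r^{-1}\big(\chi^2F^2+|\nabla\chi|^2|W|^2\big)\dd x .
\]
The left-hand side is at least
$e^{2\tau/L}L^{-4}\|W\|^2_{B_L\setminus B_\rho}$. The gradient of $\chi$ is
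nonzero only in $B_\rho$ and in $\{2L<r<3L\}$, and on the latter set the weight
on the right is at most $e^{\tau/L}/L$. All weights are bounded on $\supp\chi$.
Hence
\[
 \|W\|^2_{B_L\setminus B_\rho}
 \le L^3\|\nabla\chi\|_\infty^2\,e^{-\tau/L}\|W\|^2_{B_{3L}}
 +C(\tau)\big(\|W\|_{B_\rho}^2+\|F\|_{B_{3L}}^2\big).
\]
It remains to add $\|W\|_{B_\rho}^2$ and to choose $\tau$ large.
\end{proof}

We now sum over the absorbing balls. From here on, $\epsilon$, $\mu$ and
$\sigma$ are extended to $\R^3$ as even functions of $x_3$, which keeps them
Lipschitz continuous, and we fix $L:=2p+2R$.

\begin{lemma}\label{lem:layer}
For $M\ge0$ and $\theta>0$ there is $C_\theta$ such that all $W\in L^2(\R^3)^6$
and $F\in L^2(\R^3)$ with $DW\in L^2$ that obey \eqref{eq:diffineq} in $\R^3$
satisfy
\[
 \|W\|_{S^R}^2\le\theta\|W\|_{S^{4L}}^2+C_\theta\big(\|\sigma W\|^2+\|F\|^2\big).
\]
\end{lemma}

\begin{proof}
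The box $p\,(j+[0,1]^2)\times[-R,R]$ contains $z_j$ and has diameter less than
$L$, so the balls $B(z_j,L)$ cover $S^R$. The balls $B(z_j,3L)$ lie in
$S^{4L}$, and each point belongs to at most $n=n(L/p)$ of them. The balls
$B(z_j,\rho)$ are disjoint, and $\sigma\ge\sigma_0$ on them. We apply
Lemma~\ref{lem:three} around each $z_j$, with $\theta/n$ in place of $\theta$,
and sum over $j$.
\end{proof}

\section{Existence theory for an everywhere absorbing medium}\label{sec:abs}

The conducting plane is removed by reflection. Let $y^*:=(y_1,y_2,-y_3)$, and
extend $f$ to $\R^3$ by $f(x^*):=-f(x)^*$. For $0<\eta\le1$ put
$\epsilon_\eta:=\epsilon+\ii\eta$ and $\mu_\eta:=\mu+\ii\eta$. These functions
still have modulus at least $c_0$. The form
\[
 b_\eta(u,v):=\int_{\R^3}\big(\mu_\eta^{-1}\curl u\cdot\curl\overline v
 -k^2\epsilon_\eta\,u\cdot\overline v\big)\dd x
\]
is bounded on $H(\curl;\R^3)$, and it is coercive because
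\begin{equation}\label{eq:im}
 -\Im b_\eta(u,u)=\int_{\R^3}\Big(\frac{\Im\mu+\eta}{|\mu_\eta|^2}|\curl u|^2
 +k^2(\sigma+\eta)|u|^2\Big)\dd x .
\end{equation}
By the Lax-Milgram lemma there is exactly one $E_\eta\in H(\curl;\R^3)$ with
\begin{equation}\label{eq:eta}
 b_\eta(E_\eta,v)=\int_{\R^3}f\cdot\overline v\dd x
 \qquad\text{for all }v\in H(\curl;\R^3).
\end{equation}
We set $H_\eta:=\mu_\eta^{-1}\curl E_\eta$ and $U_\eta:=(E_\eta,H_\eta)$, so
that
\begin{equation}\label{eq:first}
 \curl E_\eta=\mu_\eta H_\eta,\qquad\curl H_\eta=k^2\epsilon_\eta E_\eta+f .
\end{equation}
The field $x\mapsto-E_\eta(x^*)^*$ also solves \eqref{eq:eta} and hence equals
$E_\eta$. Thus $|U_\eta|$ is even in $x_3$ and $E_{\eta,T}$ is odd. As the
tangential traces from both sides of $\Gamma^0$ agree, it follows that
$E_{\eta,T}=0$ on $\Gamma^0$.

\begin{lemma}\label{lem:outside}
Let $s:=(h+R)/2$, and let $\beta_\eta(\xi)$ be the square root of
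$k^2(1+\ii\eta)^2-|\xi|^2$ in the open first quadrant. Then
\begin{align}
 \hat U_\eta(\xi,t)&=e^{\ii\beta_\eta(\xi)(t-s)}\hat U_\eta(\xi,s)
 &&\text{for }t>h,\label{eq:rep}\\
 \|U_\eta(\cdot,t)\|_{\R^2}^2&\le(s-h)^{-1}\|U_\eta\|_{S^R}^2
 &&\text{for }|t|\ge s.\label{eq:mono}
\end{align}
\end{lemma}

\begin{proof}
For $x_3>h$ both fields are divergence free by \eqref{eq:first}, and so
$\Delta U_\eta+k^2(1+\ii\eta)^2U_\eta=0$. For almost every $\xi$, the function
$\hat U_\eta(\xi,\cdot)$ is therefore a solution of $y''+\beta_\eta^2y=0$ in
$L^2(h,\infty)$, which gives \eqref{eq:rep}. By Plancherel's theorem,
$\|U_\eta(\cdot,t)\|_{\R^2}^2$ is non-increasing for $t>h$. For $t\ge s$ it is
thus at most its mean over $(h,s)$. Negative $t$ follow by symmetry.
\end{proof}

The next lemma is the core of the proof.

\begin{lemma}\label{lem:apriori}
We have $\|U_\eta\|_{S^R}\le C\|f\|$ with $C$ independent of $\eta\in(0,1]$.
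\end{lemma}

\begin{proof}
We drop the index $\eta$ from $E,H,U$ and set $m:=\|U\|_{S^R}+\|f\|$, which is
finite. Recall that $f$ and $\sigma$ vanish outside $S^R$.

(i) \emph{The field on the absorbing set.} Choosing $v=E$ in \eqref{eq:eta} and
using \eqref{eq:im} gives
\[
 \|\sigma E\|^2\le C\int\sigma|E|^2\dd x\le C\|f\|\,m .
\]
Next we choose $v=\phi E$ with the Lipschitz function
$\phi:=\sigma^2/\mu_\eta$. Then $\curl v=\sigma^2H+\nabla\phi\times E$ and
$|\phi|+|\nabla\phi|\le C\sigma$, so that
\[
 \|\sigma H\|^2=\int\Big((k^2\epsilon_\eta E+f)\cdot\overline{\phi E}
 -H\cdot\overline{\nabla\phi\times E}\Big)\dd x\le C\,m\,\|\sigma E\| .
\]
Since $\|f\|\le m$, the two estimates yield
\begin{equation}\label{eq:sigma}
 \|\sigma U\|^2\le C\|f\|^{1/2}m^{3/2}.
\end{equation}

(ii) \emph{The differential inequality.} Let $g:=f/(k^2\epsilon_\eta)$. By
\eqref{eq:first}, the fields $\epsilon_\eta(E+g)$ and $\mu_\eta H$ are
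divergence free. The product rule for Lipschitz factors gives
\begin{equation}\label{eq:div}
 \divv(E+g)=-\epsilon_\eta^{-1}\nabla\epsilon\cdot(E+g),\qquad
 \divv H=-\mu_\eta^{-1}\nabla\mu\cdot H .
\end{equation}
Let $G$ be obtained from $g$ by the Fourier multiplier
$\zeta\zeta^\top/|\zeta|^2$, $\zeta\in\R^3$. Then $\curl G=0$,
$\divv G=\divv g$ and $\|G\|\le\|g\|\le C\|f\|$. By \eqref{eq:first} and
\eqref{eq:div}, the pair $W:=(E+G,H)$ satisfies
\[
 |DW|\le M|W|+F,\qquad F:=M(|g|+|G|),
\]
with $M$ independent of $\eta$.

(iii) \emph{Conclusion.} We have $\|W-U\|+\|F\|\le C\|f\|$. Hence
$\|W\|_{S^{4L}}\le Cm$ by \eqref{eq:mono}, and
$\|\sigma W\|^2+\|F\|^2\le C\|f\|^{1/2}m^{3/2}$ by \eqref{eq:sigma} and
$\|f\|\le m$. Lemma~\ref{lem:layer} now shows that
\[
 m^2\le C\big(\|W\|_{S^R}^2+\|f\|^2\big)
 \le C\theta\,m^2+C'_\theta\,\|f\|^{1/2}m^{3/2},
\]
where $C$ does not depend on $\theta$. With $\theta=1/(2C)$ we obtain
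$m\le(2C'_\theta)^2\|f\|$.
\end{proof}

\section{Existence theory for the given medium}\label{sec:main}

By Remark~\ref{rem:periodic}, the following theorem contains the existence and
uniqueness theorems of \cite{Kon19} for both the periodic and the locally
perturbed layer.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, Problem~\ref{prob} has exactly one solution
$E\in X$ for every $f\in L^2(\R^3_+)^3$ that vanishes for $x_3>h$. This
solution satisfies $\|E\|_X\le C\|f\|_{\Omega^R}$ and extends to a solution of
\eqref{eq:maxwell}, \eqref{eq:rad}.
\end{theorem}

\begin{proof}
(i) \emph{Passage to the limit.} By Lemma~\ref{lem:apriori}, \eqref{eq:first}
and \eqref{eq:mono}, there is a sequence $\eta\to0$ along which
\[
 E_\eta\rightharpoonup E\ \text{ in }H(\curl;S^R),\qquad
 \hat E_\eta(\cdot,s)\rightharpoonup\psi\ \text{ in }L^2(\R^2)^3,
\]
and both limits have norm at most $C\|f\|$. Since $\epsilon_\eta\to\epsilon$
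and $\mu_\eta^{-1}\to\mu^{-1}$ uniformly, $E$ solves the differential equation
in \eqref{eq:maxwell} on $\Omega^R$. The condition $E_T=0$ on $\Gamma^0$ is
preserved under weak limits. For $t>s$, the multipliers
$e^{\ii\beta_\eta(t-s)}$ in \eqref{eq:rep} are bounded by $1$ and converge
pointwise to $e^{\ii\beta(t-s)}$. Testing \eqref{eq:rep} with $L^2$-functions
and using dominated convergence, we find
\begin{equation}\label{eq:limrep}
 \hat E(\xi,t)=e^{\ii\beta(\xi)(t-s)}\psi(\xi)\qquad\text{for }s<t<R .
\end{equation}
The equation gives $\divv E=0$ for $h<x_3<R$, that is,
\begin{equation}\label{eq:transv}
 \xi\cdot\hat E_T=-\beta\,\hat E_3\qquad\text{for }s<x_3<R .
\end{equation}
Formula \eqref{eq:limrep}, read for all $t>s$, defines a divergence free
solution of the Helmholtz equation. It therefore extends $E$ to a solution of
\eqref{eq:maxwell}, \eqref{eq:rad}.

(ii) \emph{The limit solves Problem~\ref{prob}.} The multiplier in
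\eqref{eq:limrep} decays exponentially in $|\xi|$. Hence $E$ is of class $H^2$
in a strip around $\Gamma^R$, and \eqref{eq:transv} holds on $\Gamma^R$. In
particular, the singular weight in the norm of $X$ cancels:
\[
 \int_{\R^2}\Big((1+|\xi|^2)^{1/2}|\hat E_T|^2
 +\frac{|\xi\cdot\hat E_T|^2}{|\beta|}\Big)\dd\xi
 =\int_{\R^2}\Big((1+|\xi|^2)^{1/2}|\hat E_T|^2+|\beta||\hat E_3|^2\Big)\dd\xi
 \le C\|\psi\|_{\R^2}^2 .
\]
Thus $E\in X$ and $\|E\|_X\le C\|f\|_{\Omega^R}$. The field
$H:=\mu^{-1}\curl E$ belongs to $H(\curl;\Omega^R)$ and is of class $H^1$ near
$\Gamma^R$. For $v\in X$, Green's formula has no contribution from $\Gamma^0$
and reads
\[
 \int_{\Omega^R}f\cdot\overline v\dd x
 =\int_{\Omega^R}\big(H\cdot\curl\overline v-k^2\epsilon E\cdot\overline v\big)\dd x
 +\int_{\Gamma^R}(e_3\times H)_T\cdot\overline{v_T}\dd S .
\]
On $\Gamma^R$ we have
$(e_3\times H)_T=(\partial_1E_3,\partial_2E_3)-\partial_3E_T$. By
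\eqref{eq:limrep} and \eqref{eq:transv}, the Fourier transform of this field is
\[
 \ii\xi\hat E_3-\ii\beta\hat E_T
 =-\ii\Big(\frac{\xi\,(\xi\cdot\hat E_T)}{\beta}+\beta\hat E_T\Big).
\]
So the right-hand side of Green's formula equals $a(E,v)$.

(iii) \emph{Uniqueness.} Let $E\in X$ solve Problem~\ref{prob} with $f=0$, and
put $H:=\mu^{-1}\curl E$ and $U:=(E,H)$. As $\beta$ is positive for $|\xi|<k$
and purely imaginary for $|\xi|>k$, we have
\[
 0=-\Im a(E,E)\ge k^2\int_{\Omega^R}\sigma|E|^2\dd x .
\]
Hence $E$, and with it $H$, vanishes on $B(z_0,\rho)$. Test functions in
$C_0^\infty(\Omega^R)^3$ show that \eqref{eq:first}, and therefore
\eqref{eq:div}, hold in $\Omega^R$ with $\eta=0$ and $f=g=0$. Thus
$|DU|\le M|U|$ in $\Omega^R$.

Let $Z\ne\emptyset$ be the largest open subset of $\Omega^R$ on which $U=0$
almost everywhere. Given $x\in\Omega^R\cap\overline Z$, set
$\ell:=\frac14\operatorname{dist}(x,\partial\Omega^R)$ and choose $z\in Z$ with
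$|z-x|<\ell$. Then $B(z,3\ell)\subset\Omega^R$, and $U$ vanishes on a small
ball around $z$. Lemma~\ref{lem:three} with $F=0$ gives
$\|U\|^2_{B(z,\ell)}\le\theta\|U\|^2_{B(z,3\ell)}$ for every $\theta>0$, so
$x\in B(z,\ell)\subset Z$. Therefore $Z$ is also closed in the connected set
$\Omega^R$, and $E=0$.
\end{proof}

\end{document}
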